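\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\kk}{\Bbbk}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\V}{\mathcal V}
\newcommand{\W}{\mathcal W}
\newcommand{\cP}{\mathcal P}
\newcommand{\cL}{\mathcal L}
\newcommand{\cD}{\mathcal D}
\newcommand{\cN}{\mathcal N}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fg}{\mathfrak g}
\newcommand{\hd}{\widehat\partial}
\newcommand{\db}[1]{\{\!\!\{#1\}\!\!\}}
\newcommand{\cc}[1]{[\![#1]\!]}
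\newcommand{\ii}[1]{\langle\!\langle#1\rangle\!\rangle}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\pol}{pol}

\title[Double PVAs and Drinfeld--Sokolov reduction]{Noncommutative Poisson vertex algebras of arbitrary weights and Drinfeld--Sokolov reduction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
\'Alvarez-C\'onsul, Fern\'andez and Heluani identified double Courant--Dorfman algebras with graded double Poisson vertex algebras that are freely generated in weights $0$ and $1$. In the non-degenerate case, we remove both the freeness assumption and the bound on the weights. We prove that, over any algebra in weight $0$, non-degenerate graded double Poisson vertex algebras are equivalent to graded double Courant algebroids equipped with a good derivation. The inverse equivalence is a noncommutative Drinfeld--Sokolov reduction. As a consequence, we classify all finitely generated simple graded double Poisson vertex algebras whose weight $0$ part is the ground field, in terms of finite-dimensional associative algebras. The same proof gives the commutative classification. For integral weights and non-degenerate central terms, this answers a question of Bowcock--Watts and Feh\'er--O'Raifeartaigh--Tsutsui: a classical $W$-algebra is determined by its vacuum preserving algebra and its central terms.\\

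\noindent\textbf{Keywords:} Double Poisson vertex algebras, double Courant algebroids, Drinfeld--Sokolov reduction, classical $W$-algebras, good gradings.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{}
Double Poisson vertex algebras (double PVAs) were introduced by De Sole, Kac and Valeri~\cite{DSKV15}, building on Van den Bergh's double Poisson algebras~\cite{VdB}. \'Alvarez-C\'onsul, Fern\'andez and Heluani~\cite[Theorem 8.1]{AFH} proved that the graded ones that are \emph{freely generated in weights $0$ and $1$} correspond bijectively to double Courant--Dorfman algebras. For the commutative versions of this statement, see~\cite{Yam,Hel,EZ}. The restriction on the weights leaves out basic examples, such as the noncommutative Gelfand--Dickey algebras of~\cite{DSKV15}. In this paper we extend the correspondence for double Courant algebroids, that is, non-degenerate double Courant--Dorfman algebras, to generators of all weights. No freeness is assumed.

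\subsection{}
Let $\V=\bigoplus_{n\geq0}\V_n$ be a graded double PVA, $A=\V_0$ and $Q=\V_+/\V_+^2$. The derivation induces bimodule maps $Q_1\to Q_2\to\cdots$, and the terms of the bracket that lie in $A\otimes A$ induce a symmetric pairing on their direct limit $U$. We call $\V$ \emph{non-degenerate} if this pairing is non-degenerate and the maps $Q_n\to U$ are split injective. If $\V$ is generated in weights $0$ and $1$, this just says that $\V_1$ is a double Courant algebroid.

On the other side we consider \emph{good pairs} $(E,D)$. Here $E=\bigoplus_{j\in\ZZ}E_j$ is a graded double Courant algebroid over $A$, and $D$ is a derivation of $E$ of degree $1$ that maps $E_j$ onto $E_{j+1}$ for all $j\geq0$. Our main result (Theorem~\ref{thm:main}) is an equivalence of groupoids, for every algebra $A$,
\[
\left\{\begin{array}{c}\text{non-degenerate graded double PVAs}\\ \text{with }\V_0=A\end{array}\right\}
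\;\simeq\;
\left\{\text{good pairs $(E,D)$ over $A$}\right\}.
\]
The pair attached to $\V$ only depends on the constant and linear terms of the bracket. Thus these terms determine all the nonlinear ones, up to isomorphism. In the other direction, $\V$ is recovered as a Drinfeld--Sokolov reduction $\W(E,D)$ of the double PVA that~\cite{AFH} attaches to $E$. The algebra $\V$ is generated in weights $\leq N$ exactly when $E_j=0$ for $|j|\geq N$, and $N=1$ is the non-degenerate case of~\cite[Theorem 8.1]{AFH}.

\subsection{}
Free generation is a consequence of non-degeneracy (Theorem~\ref{thm:free}). Moreover, if $A=\kk$, then non-degenerate means the same as finitely generated and simple. We therefore obtain a classification of all finitely generated simple graded double PVAs with $\V_0=\kk$ (Theorem~\ref{thm:simple}). They correspond to finite-dimensional graded associative algebras with an invariant scalar product and a good derivation. For instance, a simple double PVA with a single generator of weight $\geq2$ has a constant bracket, so there is no double Virasoro algebra (Corollary~\ref{cor:one}).

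\subsection{}
The idea of attaching a finite-dimensional object to the linear terms of a bracket is due to Bowcock and Watts~\cite{BW}, who defined the vacuum preserving Lie algebra of a $W$-algebra. Feh\'er, O'Raifeartaigh and Tsutsui~\cite{FOT} gave a purely classical construction. Both papers show that the vacuum preserving algebra of a Drinfeld--Sokolov reduction~\cite{DS,DSKV13} of a simple Lie algebra $\fg$ is $\fg$. They leave open whether a classical $W$-algebra is determined by its vacuum preserving algebra and central terms; see the end of~\cite[\S2]{FOT}, and~\cite{DSKW} for a related conjectural classification. Theorem~\ref{thm:comm} gives a positive answer when the weights are integers and the central terms are non-degenerate. We have not found this result, or its double version, in the literature.

\subsection{}
Several ideas in the proofs come from earlier work. The construction in \S\ref{sec:VtoE} combines the vacuum preserving algebra with the weak Courant--Dorfman structure of~\cite{EZ}, and the elements $e^{-zD}e$ of \S\ref{sec:EtoV} appear in~\cite[\S2]{FOT}. The word `good' is borrowed from~\cite{EK}. The filtration in \S\ref{sec:free} imitates that of a transitive Lie algebra~\cite{GS}. Uniqueness is proved by removing nonlinear terms one order at a time, as in Getzler's Darboux theorem~\cite{Get}. The vanishing result that this requires (Proposition~\ref{prop:coh}) is a version, over an arbitrary algebra, of computations for constant brackets by De Sole and Kac~\cite{DSK}; see Fairon and Valeri~\cite{FV} for constant double brackets. Other recent developments go in different directions: higher Courant--Dorfman algebras~\cite{Hay}, jet algebras and reduction by moment maps~\cite{BFM}, and double Poisson pseudoalgebras~\cite{TZ}.

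\subsection{}
We do not extend the degenerate case of~\cite[Theorem 8.1]{AFH}. In higher weights a degenerate bracket is not determined by its constant and linear terms (Remark~\ref{rem:deg}), so non-degeneracy cannot be dropped from our theorem. The chart below summarizes the correspondences.

\begin{center}\small
\begin{tabular}{|c|c|c|}
\hline
\textbf{Algebra} & \textbf{Classifying data} & \textbf{Reference}\\ \hline\hline
double PVA, free in weights $0,1$ & double Courant--Dorfman algebra & \cite{AFH}\\ \hline
non-degenerate double PVA & good pair & Theorem~\ref{thm:main}\\ \hline
f.g.\ simple double PVA, $\V_0=\kk$ & good pair of associative type & Theorem~\ref{thm:simple}\\ \hline
f.g.\ simple PVA, $\V_0=\kk$ & good pair of Lie type & Theorem~\ref{thm:comm}\\ \hline
\end{tabular}
\end{center}

\section{Notation and conventions}\label{sec:notation}

The field $\kk$ has characteristic zero, and $\otimes=\otimes_\kk$. Algebras are associative and unital unless stated otherwise. As in~\cite{AFH}, the outer and inner multiplications on a tensor square are $a(x\otimes y)b=ax\otimes yb$ and $a*(x\otimes y)*b=xb\otimes ay$, and
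\[
(x\otimes y)^\sigma=y\otimes x,\qquad (x\otimes y)\otimes_1v=x\otimes v\otimes y.
\]
For a bimodule $M$ over an algebra $A$, we write $T^rM$ for its $r$-th tensor power over $A$, $T_AM=\bigoplus_rT^rM$, $M_\natural=M/[A,M]$ and $M^\vee=\Hom_{A^{\mathrm e}}(M,A\otimes A)$.

A \emph{pairing} on a bimodule $U$ is a map $\ii{-,-}\colon U\otimes U\to A\otimes A$ that is inner linear in the first argument and outer linear in the second. It is \emph{symmetric} if $\ii{u,v}=\ii{v,u}^\sigma$. It is \emph{non-degenerate} if $U$ is finitely generated and projective and $u\mapsto\ii{u,-}$ is an isomorphism $U\to U^\vee$. In that case, if the pairing is symmetric and $F$ is a direct summand of $U$, then so is $F^\perp$, and $U/F^\perp\cong F^\vee$, $F^\perp\cong(U/F)^\vee$.

Suppose $\ii{-,-}\colon M\otimes M'\to A\otimes A$ identifies two finitely generated projective bimodules as duals of each other. For a right module $N_1$ and a left module $N_2$, \emph{contraction} is a bijection
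\begin{equation}\label{eq:contr}
\begin{aligned}
N_1\otimes_AM'\otimes_AN_2&\longrightarrow\{\text{inner linear maps }M\to N_1\otimes N_2\},\\
n_1\otimes y\otimes n_2&\longmapsto\big(m\mapsto n_1\ii{m,y}n_2\big).
\end{aligned}
\end{equation}
Indeed, both sides are additive in $M$, and the claim is clear for $M=A\otimes A$. The same argument applies to the contraction of several factors, and to cyclic tensor products $(\cdots)_\natural$.

\section{Double Poisson vertex algebras}\label{sec:dpva}

\subsection{Definitions}
A \emph{double PVA}~\cite{DSKV15} is an algebra $\V$ with a derivation $\partial$ and a linear map $\db{-{}_\lambda-}\colon\V\otimes\V\to(\V\otimes\V)[\lambda]$ such that
\begin{subequations}\label{eq:pva}
\begin{gather}
\db{\partial u_\lambda v}=-\lambda\db{u_\lambda v},\qquad \db{u_\lambda\partial v}=(\lambda+\partial)\db{u_\lambda v},\\
\db{u_\lambda vw}=v\db{u_\lambda w}+\db{u_\lambda v}w,\qquad \db{u_\lambda v}=-\db{v_{-\lambda-\partial}u}^\sigma,\\
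\db{u_\lambda\db{v_\mu w}}_L-\db{v_\mu\db{u_\lambda w}}_R=\db{\db{u_\lambda v}_{\lambda+\mu}w}_L.\label{eq:jacobi}
\end{gather}
\end{subequations}
We write $\db{u_\lambda v}=\sum_r(u_{[r]}v)\lambda^r$. On the left of~\eqref{eq:jacobi}, $L$ and $R$ mean that the bracket acts on the first and on the second tensor factor. On the right,
\[
\db{(u\otimes v)_\lambda w}_L=\sum_r(u_{[r]}w)\otimes_1(\lambda+\partial)^rv.
\]
The axioms imply a Leibniz rule in the first argument for the inner multiplication, in which $\lambda$ is shifted by $\partial$ acting on the other factor.

We call $\V$ \emph{graded} if it has an algebra grading $\V=\bigoplus_{n\geq0}\V_n$ by \emph{weight}, such that $\partial$ and $\lambda$ have weight $1$ and the bracket has weight $-1$. An \emph{ideal} of $\V$ is a graded, $\partial$-stable, two-sided ideal $I$ with $\db{\V_\lambda I}\subset(I\otimes\V+\V\otimes I)[\lambda]$. The largest ideal contained in $\V_+=\bigoplus_{n>0}\V_n$ is denoted $\rad\V$. We call $\V$ \emph{simple} if its only ideals are $0$ and $\V$. Generation always refers to $\V$ as a differential algebra, and isomorphisms preserve the weight.

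\subsection{The leading term of the bracket}
An \emph{augmentation} of a double PVA is a decomposition $\V=A\oplus\fa$ into a subalgebra and a two-sided ideal of the algebra $\V$, with $\partial\V\subset\fa$. A graded double PVA is augmented by $A=\V_0$, $\fa=\V_+$. Let $\pi\colon\V\to A$ be the projection. In any tensor power of $\V$, or of $\V$ with polynomial variables adjoined, we write
\[
O(r)=\sum_{r_1+\dots+r_n=r}\fa^{r_1}\otimes\cdots\otimes\fa^{r_n}.
\]
The derivation induces an endomorphism $t$ of the $A$-bimodule $Q=Q(\V)=\fa/\fa^2$, and the bracket induces
\[
K_\lambda\colon Q\otimes Q\to(A\otimes A)[\lambda],\qquad K_\lambda(u,v)=(\pi\otimes\pi)\db{u_\lambda v}.
\]
We extend $t$ and $K$ to $T_AQ$ by the Leibniz rules, with $t$ and $K$ vanishing on $A$. For $i,j\geq1$, the bracket maps $\fa^i\otimes\fa^j$ into $O(i+j-2)$, and its leading term is computed by $K$.

Suppose $\V$ is graded. For $u\in Q_m$ and $v\in Q_n$, write
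\[
K_\lambda(u,v)=(-1)^{m-1}\lambda^{m+n-1}\ii{u,v}.
\]
By~\eqref{eq:pva}, $\ii{-,-}$ is a symmetric pairing and $\ii{tu,v}=\ii{u,v}=\ii{u,tv}$. It therefore induces a pairing on $U=\varinjlim(Q_1\xrightarrow{t}Q_2\xrightarrow{t}\cdots)$. Let $F_n$ be the image of $Q_n$ in $U/U^\perp$, with $F_n=0$ for $n\leq0$.

\begin{definition}
A graded double PVA is \emph{regular} if the pairing on $U/U^\perp$ is non-degenerate and each $F_n$ is a direct summand of $U/U^\perp$. It is \emph{non-degenerate} if, in addition, the maps $Q_n\to F_n$ are injective.
\end{definition}

If $\V$ is non-degenerate, then $U^\perp=0$ and $F_n=U$ for large $n$. We then regard the elements of $Q$ as $U$-valued polynomials:
\begin{equation}\label{eq:QK}
Q=\bigoplus_{n\geq1}F_nt^n\subset U[t],\qquad K_\lambda(u,v)=-\lambda^{-1}\ii{u(-\lambda),v(\lambda)}.
\end{equation}

\subsection{Non-degeneracy implies freeness}\label{sec:free}

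\begin{theorem}\label{thm:free}
Let $\V$ be a regular graded double PVA. Then $\V/\rad\V$ is non-degenerate, and $\V$ is non-degenerate if and only if $\rad\V=0$. In that case, every graded bimodule section $Q\to\V_+$ induces an algebra isomorphism $T_AQ\cong\V$.
\end{theorem}

\begin{proof}
Define $I^0=\V$ and, for $k\geq0$,
\[
I^{k+1}=\Big\{v\in\V_+:\ \db{u_\lambda v}\in\sum_{i+j=k}(I^i\otimes I^j)[\lambda]\ \text{ for all }u\in\V\Big\}.
\]
By induction, using sesquilinearity and the Leibniz rule, the $I^k$ form a decreasing sequence of graded $\partial$-stable subspaces with $I^iI^j\subset I^{i+j}$. Let $\Gamma=\bigoplus_kI^k/I^{k+1}$. Then $\Gamma^0=A$. Since $\db{a_\lambda v}=-\lambda^{-1}\db{\partial a_\lambda v}$, it is enough to take $u\in\V_+$ in the definition, so $\Gamma^1=\overline Q:=\bigoplus_nF_n$.

The operators $u_{[r]}$ induce $A$-linear double derivations $\Gamma\to\Gamma\otimes\Gamma$ of degree $-1$. Their span $\cD$ has the following properties.
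\begin{enumerate}
\item[(a)] No nonzero element of $\Gamma^k$, $k\geq1$, is killed by all of $\cD$. This is the definition of $I^{k+1}$.
\item[(b)] $(\Delta\otimes1)\Delta'=(1\otimes\Delta')\Delta$ for $\Delta,\Delta'\in\cD$. Indeed, for $w\in I^k$ the right side of~\eqref{eq:jacobi} has filtration degree at least $k-1$, while (b) concerns degree $k-2$.
\item[(c)] $\cD$ is stable under inner multiplication by $A$, because for $u\in\V_+$ the operators $(aub)_{[r]}$ and $a*u_{[r]}*b$ agree on $\Gamma$.
\item[(d)] Restriction to $\Gamma^1$ maps $\cD$ onto $\bigoplus_nF_n^\vee$. Indeed, for $u\in\V_m$ the operator $u_{[m+n-1]}$ is $\pm\ii{u,-}$ on $F_n$ and zero on the other summands, and $\V$ is regular.
\end{enumerate}

We show that multiplication $T^k\overline Q\to\Gamma^k$ is bijective. Let $k\geq2$, assume this in degrees less than $k$, and let $v\in\Gamma^k$ be homogeneous. If $\Delta\in\cD$ vanishes on $\Gamma^1$, it vanishes in all degrees less than $k$. By (b), $\Delta v$ is then killed by all $\Delta'\otimes1$ and $1\otimes\Delta'$, so $\Delta v=0$ by (a). Thus, by (c) and (d), $\Delta\mapsto(\pi\otimes1)\Delta v$ defines an inner linear map $\bigoplus_nF_n^\vee\to A\otimes\Gamma^{k-1}$. It is zero on $F_n^\vee$ when $n$ exceeds the weight of $v$. Now $(\pi\otimes1)\Delta(qw)=\Delta(q)w$ for $q\in\overline Q$. So~\eqref{eq:contr} gives a unique $v'\in\overline Q\otimes_A\Gamma^{k-1}$ whose image in $\Gamma^k$ defines the same map as $v$. This proves injectivity, and reduces surjectivity to the following claim: if $(\pi\otimes1)\Delta v=0$ for all $\Delta$, then $v=0$.

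The claim holds in degrees $1,\dots,k-1$ by~\eqref{eq:contr}. In degree $k$, (b) gives
\[
\big((\pi\otimes1)\Delta\otimes1\big)\Delta'v=(1\otimes\Delta')(\pi\otimes1)\Delta v=0.
\]
Hence $\Delta'v\in A\otimes\Gamma$, so $\Delta'v=(\pi\otimes1)\Delta'v=0$, and $v=0$ by (a).

It follows that $\Gamma^k$ has no component of weight less than $k$, so the filtration stabilizes in each weight. Therefore $I^\infty=\bigcap_kI^k$ is an ideal. By induction on $k$, any ideal inside $\V_+$ lies in every $I^k$, so $I^\infty=\rad\V$. Since $\overline Q$ is projective, there is a graded section $\overline Q\to\V_+$. The induced map $T_A\overline Q\to\V/\rad\V$ is bijective, because it is so on associated graded spaces. Thus $\V/\rad\V$ is non-degenerate. If $\V$ is non-degenerate, then $Q=\overline Q$ and $T_AQ\to\V$ is onto, which forces $\rad\V=0$.
\end{proof}

To describe the derivation, let $\V$ be augmented, put $\Omega=A(\partial A)A$, and let $M\subset\fa$ be a projective subbimodule. There is a linear map $\nabla\colon M\to\Omega M+M\Omega$ with
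\[
\nabla(amb)=(\partial a)mb+a(\nabla m)b+am(\partial b).
\]
To get one, write $M$ as a retract of a free bimodule, and let $\nabla$ vanish on a basis of the latter. Then $\partial-\nabla$ is a bimodule map lifting $t$. If all $t^r$ are injective on $M$, as maps into $Q$, we can iterate, and define subbimodules
\begin{equation}\label{eq:Mr}
M^{(0)}=M,\qquad M^{(r+1)}=(\partial-\nabla)M^{(r)}\cong M.
\end{equation}

\begin{lemma}\label{lem:univ}
Let $\V$ be non-degenerate. Choose subbimodules $M_n\subset\V_n$ mapping isomorphically onto complements of $tQ_{n-1}$ in $Q_n$, so that $M_1=\V_1$. Let $\V'$ be a differential algebra containing $A$. Every family of bimodule maps $\psi\colon M_n\to\V'$ with $\psi(\partial a)=\partial a$ for $a\in A$ extends uniquely to a morphism of differential algebras $\V\to\V'$ fixing $A$.
\end{lemma}

\begin{proof}
By Theorem~\ref{thm:free}, $\V=T_A\big(\bigoplus_{n,r}M_n^{(r)}\big)$. Define $\psi$ on $M_n^{(r+1)}$ recursively by $\psi((\partial-\nabla)m)=\partial\psi(m)-\psi(\nabla m)$. This is a bimodule map, and the resulting algebra morphism commutes with $\partial$ on generators.
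\end{proof}

\section{Double Courant algebroids and good pairs}

\begin{definition}[{\cite[Definition 6.2]{AFH}}]
A \emph{double Courant--Dorfman algebra} over $A$ is a bimodule $E$ with a symmetric pairing, a derivation $\partial\colon A\to E$ and a bracket $\cc{-,-}\colon E\otimes E\to E\otimes A\oplus A\otimes E$ such that
\begin{subequations}\label{eq:CD}
\begin{gather}
\cc{e,f}+\cc{f,e}^\sigma=\partial\ii{e,f},\qquad\cc{\partial a,e}=0,\qquad\ii{\partial a,\partial b}=0,\label{eq:CD1}\\
\cc{e,fa}=\cc{e,f}a+f\ii{e,\partial a},\qquad\cc{e,af}=a\cc{e,f}+\ii{e,\partial a}f,\label{eq:CD2}\\
\cc{e,\cc{f,g}}_L=\cc{\cc{e,f},g}_L+\cc{f,\cc{e,g}}_R,\label{eq:CD3}\\
\ii{e,\partial\ii{f,g}}_L=\ii{\cc{e,f},g}_L+\ii{f,\cc{e,g}}_R.\label{eq:CD4}
\end{gather}
\end{subequations}
It is a \emph{double Courant algebroid} if the pairing is non-degenerate.
\end{definition}

Here $\cc{e,-}$ and $\ii{e,-}$ act on the first ($L$) or second ($R$) factor of a tensor, with $\cc{e,a}=\ii{e,\partial a}$ and $\ii{e,a}=0$ for $a\in A$. In the first argument,
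\begin{equation}\label{eq:ext}
\begin{aligned}
\cc{e\otimes a,g}_L&=\cc{e,g}\otimes_1a+\ii{e,g}\otimes_1\partial a,&\quad\cc{a\otimes e,g}_L&=-\ii{\partial a,g}\otimes_1e,\\
\ii{e\otimes a,g}_L&=\ii{e,g}\otimes_1a,&\ii{a\otimes e,g}_L&=0.
\end{aligned}
\end{equation}
We use the following half of the correspondence of~\cite{AFH}.

\begin{theorem}[{\cite[Theorem 8.1 and \S8.2]{AFH}}]\label{thm:AFH}
Let $E$ be a double Courant--Dorfman algebra over $A$. The differential algebra $\V(E)$ freely generated by $\partial\colon A\to E$ is a graded double PVA, with $\V(E)_0=A$, $\V(E)_1=E$ and
\[
\db{e_\lambda f}=\cc{e,f}+\lambda\ii{e,f},\qquad\db{e_\lambda a}=\ii{e,\partial a}.
\]
\end{theorem}

Suppose a graded double PVA is generated in weights $0$ and $1$, and the pairing on $\V_1$ is non-degenerate. Then $t^{n-1}\colon Q_1\to Q_n$ is onto, and it is injective because it preserves the pairing. So $\V$ is non-degenerate. In particular, $\V(E)$ is non-degenerate if $E$ is a double Courant algebroid.

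\begin{definition}
A \emph{good pair} over $A$ consists of:
\begin{enumerate}
\item a double Courant algebroid $E$ over $A$ with a bimodule grading $E=\bigoplus_{j\in\ZZ}E_j$, such that $\partial$, the pairing and the bracket have degree $0$ (with $A$ in degree $0$);
\item a bimodule map $D\colon E\to E$ of degree $1$ such that $D(E_j)=E_{j+1}$ for all $j\geq0$ and
\begin{equation}\label{eq:der}
D\partial a=0,\qquad\ii{De,f}+\ii{e,Df}=0,\qquad D\cc{e,f}=\cc{De,f}+\cc{e,Df}.
\end{equation}
\end{enumerate}
\end{definition}

Only finitely many $E_j$ are nonzero, and $E_{-j}\cong E_j^\vee$. By duality, $D$ is injective on $E_j$ for $j<0$. The kernel of $D^n\colon E_0\to E_n$ is a direct summand of $E_0$. It follows that an isomorphism of good pairs is determined by its restriction to $E_0$.

\section{The equivalence theorem}\label{sec:equiv}

In this section, isomorphisms are the identity on $A$.

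\begin{theorem}\label{thm:main}
Let $A$ be any algebra. There is an equivalence $\V\mapsto(E(\V),D)$ from the groupoid of non-degenerate graded double PVAs with $\V_0=A$ to the groupoid of good pairs over $A$. A quasi-inverse is the Drinfeld--Sokolov reduction $(E,D)\mapsto\W(E,D)$. Under this equivalence,
\[
Q_n/tQ_{n-1}\cong\ker(D\colon E_{n-1}\to E_n)\qquad(n\geq1).
\]
In particular, $\V$ is generated in weights $\leq N$ if and only if $E_j=0$ for $|j|\geq N$.
\end{theorem}

We construct the two functors in \S\ref{sec:VtoE} and \S\ref{sec:EtoV}, and show that $E(\W(E,D))\cong E$. In \S\ref{sec:coh} and \S\ref{sec:rigid} we prove that the first functor is fully faithful.

\subsection{From double Poisson vertex algebras to good pairs}\label{sec:VtoE}

Let $\V=A\oplus\fa$ be any augmented double PVA. We equip $\V[z]$ with the derivation $\hd=\partial+\partial_z$ and the bracket given, on generating series in $\xi$ and $\eta$, by
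\begin{equation}\label{eq:base}
\db{(ue^{\xi z})_\lambda(ve^{\eta z})}=\db{u_{\lambda+\xi}v}e^{(\xi+\eta)z}.
\end{equation}
Shifting $\lambda$ and $\mu$ in~\eqref{eq:pva} shows that these axioms hold for $\V[z]$, with tensor products taken over $\kk[z]$. For $x,y\in\V[z]$, put
\[
h(x,y)=\sum_{r\geq1}(-\hd)^{r-1}(x_{[r]}y).
\]
Skewsymmetry and sesquilinearity give
\begin{equation}\label{eq:h}
x_{[0]}y+(y_{[0]}x)^\sigma=\hd h(x,y),\qquad h(x,y)=h(y,x)^\sigma,\qquad h(x,\hd y)=x_{[0]}y.
\end{equation}

Let $\widehat Q=Q[z]/(t+\partial_z)Q[z]$. In $\V^{\otimes n}[z]$, we write $\equiv$ for congruence modulo $O(2)+\hd O(1)$. The quotient of $O(1)$ by this subspace is the direct sum of the $n$ spaces $A\otimes\cdots\otimes\widehat Q\otimes\cdots\otimes A$. Define
\[
Z=\{x\in\fa[z]:\ x_{[0]}\fa[z]\subset O(1)\}.
\]
This subbimodule contains $\partial A$, $\fa^2[z]$ and $\hd\fa[z]$. Let $E(\V)$ be its image in $\widehat Q$, and let $D$ be the endomorphism induced by $-\partial_z$, or equivalently by $t$.

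\begin{lemma}\label{lem:E}
For $x,y\in Z$, let $\cc{x,y}$ be the class of $x_{[0]}y$ modulo $\equiv$, and put $\ii{x,y}=(\pi\otimes\pi)h(x,y)$. These operations, together with $\partial\colon A\to Z$, make $E(\V)$ a double Courant--Dorfman algebra, and $D$ satisfies~\eqref{eq:der}.
\end{lemma}

\begin{proof}
Write $E=E(\V)$. For $x\in Z$, the double derivation $x_{[0]}$ commutes with $\hd$ and preserves each $O(r)$. By~\eqref{eq:h}, $\partial_z\ii{x,y}=0$, so $\ii{x,y}\in A\otimes A$. This is a symmetric pairing, and $x_{[0]}a=\ii{x,\partial a}$ modulo $O(1)$. If $y\in\fa^2[z]+\hd\fa[z]$, then $x_{[0]}y\equiv0$ and $h(x,y)\in O(1)$. By~\eqref{eq:h}, the same holds with $x$ and $y$ interchanged. So both operations descend to $E$. The identities~\eqref{eq:CD1} and~\eqref{eq:CD2} follow from~\eqref{eq:h}, sesquilinearity and the Leibniz rule, once we know that the bracket takes values in $E\otimes A\oplus A\otimes E$.

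To see this, write $x_{[0]}y=\sum_iu_i\otimes a_i$ modulo $(\V\otimes\fa)[z]$, with $u_i\in\fa[z]$ and linearly independent $a_i\in A$. The Jacobi identity at $\lambda=\mu=0$ reads
\begin{equation}\label{eq:J0}
\big(x_{[0]}(y_{[0]}g)\big)_L-\big(y_{[0]}(x_{[0]}g)\big)_R=\db{(x_{[0]}y)_0g}_L.
\end{equation}
For $g\in\fa[z]$, the left side lies in $O(1)$, and the right side is $\sum_i((u_i)_{[0]}g)\otimes_1a_i$ modulo $O(1)$. Hence $u_i\in Z$. The component of $\cc{x,y}$ in $A\otimes\widehat Q$ lies in $A\otimes E$ by the first identity in~\eqref{eq:h}. Thus, modulo $O(2)$, $x_{[0]}y$ is a sum of terms $u\otimes a$ and $a\otimes u$ with $u\in Z$ and $a\in A$.

Now take $g\in Z$ in~\eqref{eq:J0}. Integrating by parts, for $v\in\fa[z]$ and $a\in A$ we have, modulo $\hd O(1)$,
\begin{align*}
\db{(u\otimes v)_0g}_L&=-(g_{[0]}u)^\sigma\otimes_1v,\\
\db{(u\otimes a)_0g}_L&=(u_{[0]}g)\otimes_1a+h(u,g)\otimes_1\partial a.
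\end{align*}
These formulas show that the terms of $x_{[0]}y$ in $O(2)$ contribute nothing modulo $\equiv$, and that the other terms contribute as in~\eqref{eq:ext}. So~\eqref{eq:J0} gives~\eqref{eq:CD3}.

For~\eqref{eq:CD4}, take the Jacobi identity for $x,y,g\in Z$ at $\lambda=0$. Apply to it the operation $\sum_rP_r\mu^r\mapsto\sum_{r\geq1}(-\hd)^{r-1}P_r$, and reduce modulo $O(1)$. The first term becomes $(x_{[0]}h(y,g))_L$, which reduces to $\ii{x,\partial\ii{y,g}}_L$. In the second term only the summands $a\otimes u$ of $x_{[0]}g$ survive, and they give $\ii{y,\cc{x,g}}_R$. In the third only the summands $u\otimes a$ of $x_{[0]}y$ survive, and they give $\ii{\cc{x,y},g}_L$.

Finally, $\partial_z$ kills $A$ and $\partial A$ and is a derivation of~\eqref{eq:base}. This gives~\eqref{eq:der}.
\end{proof}

Suppose now that $\V$ is graded and non-degenerate, and use~\eqref{eq:QK}. On $L=U[t,t^{-1}]$, consider the symmetric pairing
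\[
(\theta,\theta')=\text{the constant term of }\ii{\theta(-t),\theta'(t)}.
\]
The orthogonal of $Q$ is
\[
\Theta=\bigoplus_{j\in\ZZ}F_{-j}^\perp\,t^j\supset Q.
\]
For $u\in Q$ and $\theta\in\Theta$, formula~\eqref{eq:QK} still defines a polynomial $K_\lambda(u,\theta)$. Let $\cL\colon Q[z]\to L$ be given by
\[
\cL(uz^k)=(-1)^kk!\,t^{-k-1}u,\qquad\text{that is,}\qquad\cL(ue^{\xi z})=\frac{u}{t+\xi}.
\]
Since $Q$ is free over $\kk[t]$ and $L=Q[t^{-1}]$, the map $\cL$ induces an isomorphism $\widehat Q\cong L/Q$. Taking residues in $t$, we get, for $u,v\in Q$ and $\theta\in\Theta$,
\begin{equation}\label{eq:res}
\big(\cL(ue^{\xi z}),\theta\big)=K_\xi(u,\theta),\qquad
\big(\cL(ue^{\xi z}),\cL(ve^{\eta z})\big)=\frac{K_\xi(u,v)-K_{-\eta}(u,v)}{\xi+\eta}.
\end{equation}

\begin{proposition}\label{prop:E}
The map $\cL$ identifies $E(\V)$ with $\Theta/Q$, its pairing with $(-,-)$, and $D$ with $t$. Thus $(E(\V),D)$ is a good pair, with
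\[
E_j=U/F_j,\qquad E_{-j}=F_j^\perp\qquad(j\geq0).
\]
\end{proposition}

\begin{proof}
By~\eqref{eq:base} and the first formula in~\eqref{eq:res}, the value of $(\pi\otimes\pi)(x_{[0]}v)$ at $z=0$ is $(\cL x,v)$, for $v\in Q$. Replacing $v$ by $tv$ differentiates $(\pi\otimes\pi)(x_{[0]}v)$ in $z$. Hence $x\in Z$ if and only if $\cL x\in\Theta$. By~\eqref{eq:base}, the right side of the second formula in~\eqref{eq:res} is the value at $z=0$ of $(\pi\otimes\pi)h(ue^{\xi z},ve^{\eta z})$. This identifies the pairings.

Grade $\Theta/Q$ by powers of $t$. If $z$ has weight $-1$, then the degree of $\cL x$ is the weight of $x$ minus $1$, so the bracket has degree $0$. The formulas for $E_{\pm j}$ follow from those for $\Theta$ and $Q$. They show that the pairing is non-degenerate and that $D(E_j)=E_{j+1}$ for $j\geq0$.
\end{proof}

In particular, $U=E_0$ and $F_n=\ker(D^n|_{E_0})$. So $Q$, $K$ and $\partial\colon A\to Q_1$ can be read off from the good pair. This also proves the last two assertions of Theorem~\ref{thm:main}.

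\subsection{From good pairs to double Poisson vertex algebras}\label{sec:EtoV}

Let $(E,D)$ be a good pair. By freeness and~\eqref{eq:der}, $D$ extends to a locally nilpotent derivation of $\V(E)$ that kills $A$, commutes with $\partial$, and is a derivation of the bracket. Define
\[
\partial_D=\partial+D,\qquad\db{u_\lambda v}_D=\sum_{k\geq0}\frac1{k!}\,\partial_\lambda^k\db{(D^ku)_\lambda v}.
\]
The injection $e^{zD}\colon\V(E)\to\V(E)[z]$ carries these operations to $\hd$ and~\eqref{eq:base}. So they define a double PVA $\widetilde\V$, and $e^{zD}$ extends to an isomorphism $\widetilde\V[z]\cong\V(E)[z]$. For $e,f\in E$,
\begin{equation}\label{eq:twist}
\db{e_\lambda f}_D=\cc{e,f}+\ii{(\lambda+D)e,f},\qquad\db{e_\lambda a}_D=\ii{e,\partial a}.
\end{equation}
We give $E_j$ the new weight $1+j$ and $\partial_D$ weight $1$. Then $\widetilde\V$ is $\ZZ$-graded, and its bracket has weight $-1$. We keep the augmentation $\fa=\V(E)_+$. Writing $t$ for the map induced by $\partial_D$, we have
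\[
Q(\widetilde\V)=E[t],\qquad K_\lambda(q,q')=\ii{(\lambda+D)q(-\lambda),q'(\lambda)}.
\]
Form the bimodules $E_j^{(r)}$ of~\eqref{eq:Mr} using $\partial_D$. Then
\begin{equation}\label{eq:PBW}
\widetilde\V=T_A\Big(\bigoplus_{j,r}E_j^{(r)}\Big).
\end{equation}
Indeed, this holds on the $\fa$-adic associated graded algebras by Theorem~\ref{thm:free} applied to $\V(E)$. Successive approximation terminates, because $E_j^{(r)}$ lies in the original weights $\leq r+1$.

Let $\fn=E_{<0}$, let $J$ be the two-sided $\partial_D$-stable ideal generated by $\fn$, and put $\cP=\widetilde\V/J$. The ideal $J$ is generated by the $E_j^{(r)}$ with $j<0$. By~\eqref{eq:PBW}, $\cP$ is non-negatively graded, $\cP_0=A$, and its $\cP_+$-adic associated graded algebra is
\[
G=T_AQ_{\cP},\qquad Q_{\cP}=E_{\geq0}[t].
\]
Put $\mathcal J=(J\otimes\widetilde\V+\widetilde\V\otimes J)[\lambda]$ and
\[
\cN=\{v\in\widetilde\V:\ \db{e_\lambda v}_D\in\mathcal J\text{ for all }e\in\fn\}.
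\]
For $e,f\in\fn$, \eqref{eq:twist} gives $\db{e_\lambda f}_D=\cc{e,f}\in\fn\otimes A\oplus A\otimes\fn$ and $\db{e_\lambda a}_D=0$. So $\cN$ is a differential subalgebra containing $A$ and $J$.

\begin{definition}
The \emph{Drinfeld--Sokolov reduction} of $(E,D)$ is $\W=\W(E,D)=\cN/J\subset\cP$.
\end{definition}

By the Leibniz rules, the brackets of $J$ with $\cN$, in either order, lie in $\mathcal J$. Hence the bracket descends to a map $\W\otimes\W\to(\cP\otimes\cP)[\lambda]$. For $e\in\fn$ and $u,v\in\cN$, the Jacobi identity then shows that $\db{e_\lambda\db{u_\mu v}_D}_{D,L}$ vanishes in $\cP^{\otimes3}$. So the bracket takes values in $\W\otimes\cP$. By skewsymmetry it also takes values in $\cP\otimes\W$, and hence in $\W\otimes\W$. Thus $\W$ is a graded double PVA with $\W_0=A$.

\begin{proposition}\label{prop:W}
The double PVA $\W(E,D)$ is non-degenerate, and its good pair is isomorphic to $(E,D)$.
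\end{proposition}

\begin{proof}
\emph{Step 1: linear invariants.} Put $Y=E_{>0}[t]$, and define
\[
\chi\colon Q_{\cP}\to Y,\qquad\chi(q)=\pr_{>0}\big((t-D)q\big).
\]
For $e\in\fn$ we have $K_\lambda(e,q)=\ii{e,\chi(q)(\lambda)}$. The map $\chi$ is onto. Indeed, $\chi(E_0)=E_1$, and for $j\geq1$ and $f\in E_j$ we have $\chi(f)=tf-Df$, so induction on $j$ applies.

The kernel $Q'$ of $\chi$ consists of the $q=\sum_jq_j$, with $q_j\in E_j[t]$, such that $tq_j=Dq_{j-1}$ for $j\geq1$. Thus $q_j=t^{-j}D^jq_0$, and $q\mapsto tq_0$ is an isomorphism
\begin{equation}\label{eq:Qprime}
Q'\cong\bigoplus_{n\geq1}\ker(D^n|_{E_0})\,t^n.
\end{equation}
For $q\in Q'$ we have $(\lambda+D)q(-\lambda)=\lambda q_0(-\lambda)$. So on $Q'$ the map $K$ is given by~\eqref{eq:QK} with $U=E_0$.

\emph{Step 2: lifting invariants.} Regard $Q_{\cP}\xrightarrow{\chi}Y$ as a complex in degrees $0,1$, and let $d$ be the differential of its tensor algebra over $A$. Since $\chi$ is a split surjection, this tensor algebra has $H^0=T_AQ'$ and $H^1=0$. Its degree $0$ part is $G$. By~\eqref{eq:contr}, its degree $1$ part $G\otimes_AY\otimes_AG$ is the space of inner linear maps $\fn\to(G\otimes G)[\lambda]$, $e\mapsto c_\lambda(e)$. In these terms, $(dg)_\lambda(e)=K_\lambda(e,g)$, and $dc=0$ means
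\begin{equation}\label{eq:closed}
K_\lambda(e,c_\mu(f))_L=K_\mu(f,c_\lambda(e))_R\qquad(e,f\in\fn).
\end{equation}

Let $v\in\cP$ be homogeneous, and suppose $\db{e_\lambda v}_D\in O(r)$ for all $e\in\fn$, where $r\geq1$. Its class $c_\lambda(e)$ modulo $O(r+1)$ is inner linear in $e$, by the Leibniz rule. In the Jacobi identity for $e,f,v$, the right side lies in $O(r)$. Indeed, the component of $\cc{e,f}$ in $\fn\otimes A$ contributes to $O(r)$, and the component in $A\otimes\fn$ contributes zero in $\cP^{\otimes3}$. The terms of order $r-1$ therefore give~\eqref{eq:closed}. So $c=dg$ for some homogeneous $g\in T^{r+1}Q_{\cP}$. Subtracting a lift of $g$ from $v$ raises $r$. The process stops for weight reasons, and shows that every element of $Q'$ lifts to $\W_+$.

Conversely, the leading term of any element of $\W$ lies in $H^0=T_AQ'$. Hence a graded bimodule section $Q'\to\W_+$ induces an isomorphism $T_AQ'\cong\W$, and $Q(\W)=Q'$. By Step 1, $\W$ is non-degenerate.

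\emph{Step 3: the good pair.} For $e\in E$, put $\tilde e=e^{-zD}e\in E[z]$. The isomorphism $\widetilde\V[z]\cong\V(E)[z]$ shows that $\tilde e\in Z(\widetilde\V)$ and
\begin{equation}\label{eq:tilde}
\db{\tilde e_\lambda\tilde f}_D=e^{-zD}\cc{e,f}+\lambda\ii{e,f}.
\end{equation}
The sequence $0\to Q'\to Q_{\cP}\to Y\to0$ splits over $\kk[t]$. So $\widehat{Q'}$ is the kernel of $\pr_{>0}(\partial_z+D)$ on $\widehat{Q_{\cP}}=E_{\geq0}[z]$. Since $(\partial_z+D)\tilde e=0$, the projection $\Phi(e)=\pr_{\geq0}\tilde e$ belongs to $\widehat{Q'}$.

Lift $\Phi(e)$ to $\cN[z]\cap\fa[z]$. After adding an element of $J[z]$, we obtain a lift $x_e$ with the same class as $\tilde e$ in $\widehat Q(\widetilde\V)$. Then $x_e\in Z(\widetilde\V)$, so its image lies in $Z(\W)$, and $\Phi(e)\in E(\W)$. By Lemma~\ref{lem:E} for $\widetilde\V$, the bracket and the pairing of $x_e$ and $x_f$ can be computed from~\eqref{eq:tilde}. Projecting to $\cP$, we see that $\Phi\colon E\to E(\W)$ preserves the bracket and the pairing. It is a graded bimodule map, it commutes with $D$, and $\Phi(\partial a)=\partial a$.

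Under~\eqref{eq:Qprime}, the identification $E(\W)_0=E_0$ is given by $\pr_0$, so $\Phi$ is the identity in degree $0$. It is injective, being isometric. It is onto in positive degrees because it commutes with $D$. By duality it is bijective in negative degrees too.
\end{proof}

\subsection{Deformations of the leading term}\label{sec:coh}

Fix $Q$ and $K$ as in~\eqref{eq:QK}, and put $E=\Theta/Q$ and $Z=\cL^{-1}(\Theta)\subset Q[z]$. Let $r\geq1$. A \emph{cocycle of order $r$} is a map
\[
B_\lambda\colon Q\otimes Q\to\bigoplus_{i+j=r}(T^iQ\otimes T^jQ)[\lambda]
\]
of weight $-1$ that is inner linear in the first argument, outer linear in the second, sesquilinear and skewsymmetric with respect to $t$, and satisfies
\begin{equation}\label{eq:cocycle}
K_\lambda(u,B_\mu(v,w))_L-K_\mu(v,B_\lambda(u,w))_R-K_{\lambda+\mu}(B_\lambda(u,v),w)_L=0.
\end{equation}
A \emph{vector field of order $r$} is a weight preserving bimodule map $X\colon Q\to T^{r+1}Q$ commuting with $t$. We put
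\[
(\delta_KX)_\lambda(u,v)=K_\lambda(Xu,v)+K_\lambda(u,Xv).
\]
Cocycles are extended to $Q[z]$ by~\eqref{eq:base}.

\begin{proposition}\label{prop:coh}
\begin{enumerate}
\item[(a)] Every cocycle of order $r\geq2$ has the form $\delta_KX$.
\item[(b)] A cocycle $B$ of order $1$ has the form $\delta_KX$ if $B_0(x,y)$ vanishes in $\widehat Q\otimes A\oplus A\otimes\widehat Q$ for all $x,y\in Z$.
\item[(c)] If $X$ has order $r\geq1$ and $\delta_KX=0$, then $X=0$.
\end{enumerate}
\end{proposition}

\begin{proof}
\emph{Step 1: a complex of cyclic words.} Let $n=r+2$. For $I\subset\ZZ/n$, put
\[
C_I=(\Lambda_1\otimes_A\cdots\otimes_A\Lambda_n)_\natural,\qquad\Lambda_a=\begin{cases}\Theta,&a\in I,\\ Q,&a\notin I.\end{cases}
\]
Let $t_a$ be $t$ acting on the $a$-th letter, $s=t_1+\dots+t_n$, and $\overline C_I=C_I/sC_I$.

Choose complements $G_m$ of $F_{m-1}$ in $F_m$, so that $U=\bigoplus_mG_m$, and let $U=\bigoplus_mG_m^*$ be the dual decomposition. Then
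\begin{equation}\label{eq:bases}
\begin{gathered}
Q=\bigoplus_mG_mt^m\kk[t],\qquad\Theta=\bigoplus_mG_m^*t^{1-m}\kk[t],\\
K_\lambda(gt^m,g^*t^{1-m+j})=(-1)^{m-1}\lambda^j\ii{g,g^*}.
\end{gathered}
\end{equation}
In particular, $C_I$ is free over $\kk[t_1,\dots,t_n]$.

Let $C^p=\bigoplus_{|I|=p}C_I$, viewed as alternating families $(x_{a_1\dots a_p})$, with the \v Cech differential $\delta$ defined by the inclusions $Q\subset\Theta$. The complex $C$ is the cyclic tensor product of $n$ copies of $Q\to\Theta$. This map is a split injection of bimodules with cokernel $E$. So $H^p(C)=0$ for $p\neq n$, and $H^n(C)=(T^nE)_\natural$. The exact sequence $0\to C\xrightarrow{s}C\to\overline C\to0$ now gives
\begin{equation}\label{eq:vanish}
H^p(\overline C)=0\quad(p\leq n-2),\qquad H^{n-1}(\overline C)\hookrightarrow(T^nE)_\natural.
\end{equation}
The group $\ZZ/n$ acts on these complexes by rotation.

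\emph{Step 2: cutting.} Let $a_1,\dots,a_\ell$ be distinct positions in cyclic order, $x\in C_{\{a_1,\dots,a_\ell\}}$, and $u_1,\dots,u_\ell\in Q$. Replace the letter $\theta_i$ of $x$ at position $a_i$ by $K_{\lambda_i}(u_i,\theta_i)\in(A\otimes A)[\lambda_i]$. This cuts the cyclic word into $\ell$ arcs. List the arcs starting with the one that begins at $a_\ell$. Finally, substitute $\lambda_\ell=-\lambda_1-\dots-\lambda_{\ell-1}-t$, where $t$ acts on all the remaining letters. The result
\[
\langle x\rangle_{a_1\dots a_\ell}(u_1,\dots,u_\ell)\in(T^{r_1}Q\otimes\cdots\otimes T^{r_\ell}Q)[\lambda_1,\dots,\lambda_{\ell-1}]
\]
only depends on the class of $x$ modulo $s$. Replacing $u_i$ by $tu_i$ multiplies it by $-\lambda_i$. Replacing $u_i$ by $au_ib$ multiplies the arc ending at $a_i$ by $b$ on the right, and the arc beginning there by $a$ on the left.

Cutting is a bijection from $\overline C_{\{a_1,\dots,a_\ell\}}$ onto the multilinear maps with these two properties. Indeed, such a map is freely determined by its restriction to $\bigoplus_mG_mt^m$ in each argument. Using $s=0$ to eliminate $t_{a_\ell}$, and then~\eqref{eq:bases}, the assertion becomes the cyclic version of~\eqref{eq:contr}.

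\emph{Step 3: translation.} A vector field $X$ of order $r$ corresponds to the rotation invariant cochain $\zeta\in\overline C{}^1$ of weight $1$ with $\langle\zeta_b\rangle_b=X$. For a cocycle $B$, define $\beta_{ab}\in\overline C_{\{a,b\}}$ by requiring $\langle\beta_{ab}\rangle_{ab}$ to be the component of $B$ with the corresponding arc lengths. Directly from the definition of cutting,
\[
\langle x\rangle_{ab}(u,v)\big|_{\lambda_1=\lambda}=\langle x\rangle_{ba}(v,u)^\sigma\big|_{\lambda_1=-\lambda-t}.
\]
So the skewsymmetry of $B$ says that $\beta_{ab}=-\beta_{ba}$. Thus $\beta\in\overline C{}^2$ is invariant, of weight $1$.

Applying $K_\lambda(u,-)$ to an arc cuts it once more. Applying $K(-,w)$ does the same with a minus sign, by the skewsymmetry of $K$. Hence $K_\lambda(u,Xv)$ has components $\langle\zeta_b\rangle_{ab}(u,v)$, and $K_\lambda(Xu,v)$ has components $-\langle\zeta_a\rangle_{ab}(u,v)$. So $\delta_KX$ corresponds to $\delta\zeta$. Similarly, for $a,b,c$ in cyclic order, the three expressions $K(\cdots)$ in~\eqref{eq:cocycle} have components
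\[
\langle\beta_{bc}\rangle_{abc}(u,v,w),\qquad\langle\beta_{ac}\rangle_{abc}(u,v,w),\qquad-\langle\beta_{ab}\rangle_{abc}(u,v,w),
\]
with $\lambda_1=\lambda$ and $\lambda_2=\mu$. Therefore~\eqref{eq:cocycle} says that $\delta\beta=0$.

If the class of $\beta$ vanishes, we may take the weight $1$ part of a primitive and average it over $\ZZ/n$. This gives $B=\delta_KX$. For $r\geq2$ we have $2\leq n-2$, so (a) follows from~\eqref{eq:vanish}. In (c), \eqref{eq:vanish} shows that $\zeta$ is the coboundary of an element of weight $1$ in $\overline C_\emptyset$. But $C_\emptyset=(T^nQ)_\natural$ has weights at least $3$, so $\zeta=0$.

\emph{Step 4: order $1$.} Let $n=3$. Lift $\beta$ to $\tilde\beta\in C^2$, and write $\tilde\beta_{23}-\tilde\beta_{13}+\tilde\beta_{12}=s\gamma$. By~\eqref{eq:vanish}, it suffices to show that the class of $\gamma$ in $(T^3E)_\natural$ is zero.

For $u,v\in Q$, let $p_{ab}(\xi,\eta)$ and $p_\gamma(\xi,\eta)$ be the elements of $(\Theta\otimes A)[\xi,\eta]$ obtained by cutting $\tilde\beta_{ab}$ and $\gamma$ at positions $1,2$ with $K_\xi(u,-)$ and $K_\eta(v,-)$, without the final substitution. Note that $p_{12}$ has coefficients in $Q\otimes A$. For $x=ue^{\xi z}$ and $y=ve^{\eta z}$, the component of $B_0(x,y)$ in $(Q\otimes A)[z]$ is $p_{12}(\xi,-\xi-t)e^{(\xi+\eta)z}$. Its image under $\cL$ is $p_{12}(\xi,-\xi-t)/(t+\xi+\eta)$. Modulo $Q\otimes A$, this equals
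\[
\frac{p_{12}(\xi,\eta)}{t+\xi+\eta}=p_\gamma(\xi,\eta)-\frac{p_{23}(\xi,\eta)-p_{13}(\xi,\eta)}{t+\xi+\eta}.
\]
Expanding in $\xi$ and $\eta$ gives a formula for all $x,y\in Q[z]$. By~\eqref{eq:res}, in this formula the first letter is contracted with functionals $(\cL x,t^i-)$, and the second with functionals $(\cL y,t^j-)$. If $x,y\in Z$, these functionals vanish on $Q$. The first letter of $\tilde\beta_{23}$ and the second letter of $\tilde\beta_{13}$ lie in $Q$, so the last fraction contributes nothing. What remains is the contraction of the class of $\gamma$ with $\cL x,\cL y\in E$. By hypothesis this is zero for all $x,y\in Z$. Since the pairing on $E$ is non-degenerate, the class of $\gamma$ vanishes.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}\label{sec:rigid}

By Propositions~\ref{prop:E} and~\ref{prop:W}, it remains to show that $\V\mapsto(E(\V),D)$ is fully faithful.

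\emph{The functor is full.} Let $\V,\V'$ be non-degenerate, and use a given isomorphism to identify their good pairs. By Proposition~\ref{prop:E}, this identifies $Q$, $K$ and $\partial\colon A\to Q_1$. Lemma~\ref{lem:univ} provides a graded morphism of differential algebras $\V\to\V'$ inducing the identity on $Q$. It is an isomorphism by Theorem~\ref{thm:free}. So we may assume that we have one differential algebra $\V$ with two brackets, which induce the same $K$ and the same bracket on $E$. We must find an automorphism of $(\V,\partial)$, equal to the identity on $Q$, that carries one bracket to the other.

Let $\mathbf B=\db{-{}_\lambda-}'-\db{-{}_\lambda-}$. Suppose $\mathbf B(\V_+,\V_+)\subset O(r)$; this is true for $r=1$. As $\mathbf B_\lambda(a,v)=-\lambda^{-1}\mathbf B_\lambda(\partial a,v)$, all the values of $\mathbf B$ lie in $O(r)$. By the Leibniz rules, the class of $\mathbf B$ modulo $O(r+1)$ defines a map $B$ on $Q\otimes Q$ with the linearity, sesquilinearity and skewsymmetry properties of a cocycle.

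Subtract the two Jacobi identities, evaluated on elements of $\V_+$. Every term in which $\mathbf B$ is applied last lies in $O(r)$. The part of order $r-1$ of the other terms is~\eqref{eq:cocycle}. So $B$ is a cocycle of order $r$. If $r=1$, then $B_0(x,y)$ represents the difference of the two brackets on $E$, which is zero. In all cases, Proposition~\ref{prop:coh} gives $B=\delta_KX$.

The map $X$ vanishes on $Q_1$ for weight reasons. Lift it to bimodule maps $\widetilde X\colon M_n\to\V_n\cap\V_+^{r+1}$, which are zero for $n=1$. By Lemma~\ref{lem:univ}, $\mathrm{id}+\widetilde X$ extends to an endomorphism $\psi$ of $(\V,\partial)$. The map $\psi-\mathrm{id}$ kills $A$, sends $\V_+^i$ into $\V_+^{i+r}$, and induces $X$ on $Q$. So $\psi$ is an automorphism, and for $u,v\in\V_+$,
\begin{equation}\label{eq:psi}
(\psi\otimes\psi)^{-1}\db{\psi u_\lambda\psi v}=\db{u_\lambda v}+(\delta_KX)_\lambda(u,v)\mod O(r+1).
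\end{equation}
After replacing the first bracket by the left side of~\eqref{eq:psi}, the difference $\mathbf B$ takes values in $O(r+1)$. Let $N$ bound the weights of the generators. The bracket of two generators has weight less than $2N$, so $\mathbf B=0$ as soon as $r\geq2N$. Thus the process ends after finitely many steps.

\emph{The functor is faithful.} Let $\psi$ be an automorphism of $\V$ that acts trivially on $E(\V)$, and hence on $Q$. If $\psi\neq\mathrm{id}$, take the largest $r\geq1$ with $(\psi-\mathrm{id})\V_+\subset\V_+^{r+1}$. Then $\psi-\mathrm{id}$ induces a nonzero vector field $X$ of order $r$. By~\eqref{eq:psi}, $\delta_KX=0$. This contradicts Proposition~\ref{prop:coh}(c). \qed

\begin{remark}\label{rem:deg}
Lemma~\ref{lem:E} attaches a double Courant--Dorfman algebra with a derivation to every graded double PVA, but in the degenerate case this invariant is not complete. Take noncommutative differential polynomials in $x,p,q$, of weights $1,1,2$. Put $\db{p_\lambda q}=x\otimes x=-\db{q_\lambda p}$, and let the other brackets of generators be zero. The Jacobi identity holds because all brackets with $x$ vanish. This nonzero bracket takes values in $O(2)$, so it has the same invariant as the zero bracket.
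\end{remark}

\section{Simple Poisson vertex algebras}

\subsection{The noncommutative case}
Let $E$ be a finite-dimensional $\ZZ$-graded associative (not necessarily unital) or Lie algebra. Suppose it has a non-degenerate symmetric invariant bilinear form of degree $0$, and a skewsymmetric derivation $D$ of degree $1$ with $D(E_j)=E_{j+1}$ for $j\geq0$. We then call $(E,D)$ a \emph{good pair of associative type}, or \emph{of Lie type}, respectively.

\begin{theorem}\label{thm:simple}
Drinfeld--Sokolov reduction is an equivalence from the groupoid of good pairs of associative type to the groupoid of finitely generated simple graded double PVAs with $\V_0=\kk$. Each such $\V$ is an algebra of noncommutative differential polynomials in $\dim E_0$ variables.
\end{theorem}

\begin{proof}
If $\V_0=\kk$ and $\V$ is finitely generated, then $Q$ is a finitely generated $\kk[t]$-module. So $U$ is finite-dimensional and $\V$ is regular. Every proper ideal lies in $\V_+$. By Theorem~\ref{thm:free} and Lemma~\ref{lem:univ}, being finitely generated and simple is therefore equivalent to being non-degenerate, and such a $\V$ is freely generated by $\dim U$ elements.

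For $A=\kk$ we have $\partial A=0$. Then~\eqref{eq:CD1} says that $\cc{e,f}=ef\otimes1-1\otimes fe$ for a bilinear product on $E$. The axiom~\eqref{eq:CD3} is the associativity of this product, and~\eqref{eq:CD4} is the invariance of the form. So good pairs over $\kk$ are the good pairs of associative type, and Theorem~\ref{thm:main} applies.
\end{proof}

\begin{corollary}\label{cor:one}
Let $\V$ be as in Theorem~\ref{thm:simple}.
\begin{enumerate}
\item[(a)] If $\V_1=0$, then the algebra $E(\V)$ is nilpotent.
\item[(b)] If $\V\neq\kk$ is generated by one element $w$ of weight $N\geq2$, then it is isomorphic to the algebra of differential polynomials in $w$ with $\db{w_\lambda w}=c\lambda^{2N-1}1\otimes1$, for some $c\in\kk^\times$.
\end{enumerate}
\end{corollary}

\begin{proof}
Let $\tau(e)$ be the trace of left multiplication by $e$ on $E=E(\V)$. This functional has degree $0$, and $\tau\circ D=0$. It is therefore represented by an element of $\ker(D|_{E_0})\cong\V_1$. If $\V_1=0$, then $\tau=0$. All powers of every left multiplication then have trace zero, so $E$ is nilpotent.

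In (b), $E_j$ is one-dimensional for $|j|<N$ and zero otherwise, and $D$ has a single Jordan block. So $D$ and the grading extend to an irreducible representation of $\mathfrak{sl}_2$ on $E$. The product is a vector of weight zero in $\Hom(E\otimes E,E)$ that is killed by $D$, so it is $\mathfrak{sl}_2$-invariant. Hence $E\cdot E$ is a submodule. It is proper by (a), so it is zero. Thus $\V$ has the same good pair as a constant bracket.
\end{proof}

\subsection{The commutative case}
We now consider ordinary graded PVAs, with the same conventions on weights, ideals and generation. For a good pair $(\fg,D)$ of Lie type, $\W(\fg,D)$ is the reduction, by the constraints $\fg_{<0}=0$, of the affine PVA with bracket
\[
\{e_\lambda f\}=[e,f]+\big((\lambda+D)e\,|\,f\big).
\]
When $\fg$ is reductive and $D$ is inner, this is the usual classical $W$-algebra of an even good grading; compare~\cite{DS,DSKV13}.

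\begin{theorem}\label{thm:comm}
The functor $(\fg,D)\mapsto\W(\fg,D)$ is an equivalence from the groupoid of good pairs of Lie type to the groupoid of finitely generated simple graded PVAs with $\V_0=\kk$.
\end{theorem}

\begin{proof}
We run \S\ref{sec:dpva} and \S\ref{sec:equiv} with $A=\kk$. Every tensor power of $\V$ in which a bracket takes values is replaced by $\V$ itself, $T_AQ$ by $\Sym Q$, and $\V(E)$ by the affine PVA of $\fg$. The symbols $\sigma$, $L$, $R$ disappear, $\otimes_1$ becomes the product, and $\nabla=0$. In Lemma~\ref{lem:E}, the axioms~\eqref{eq:CD} become skewsymmetry, the Jacobi identity and the invariance of the form. Three arguments used the order of the letters in a word, and they are replaced as follows. The rest is unchanged.

(i) In Theorem~\ref{thm:free}, put $I^{k+1}=\{v\in\V_+:\{\V_\lambda v\}\subset I^k[\lambda]\}$. Then $\cD$ consists of commuting derivations of $\Gamma$. Assume $\Gamma^j=\Sym^j\overline Q$ for $j<k$, and let $v\in\Gamma^k$. As before, $\Delta v$ only depends on $\Delta|_{\Gamma^1}$. So $\Delta\mapsto\Delta v$ is a polynomial $1$-form in $\overline Q\otimes\Sym^{k-1}\overline Q$. It is closed because the $\Delta$ commute, so it is the differential of a unique $v'\in\Sym^k\overline Q$. By property (a), $v$ is the image of $v'$. Hence $\Gamma=\Sym\overline Q$.

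(ii) In Step 2 of Proposition~\ref{prop:W}, use the graded symmetric algebra of the complex $Q_{\cP}\to Y$. In characteristic zero it has $H^0=\Sym Q'$ and $H^1=0$. Its degree $1$ part is $\Sym Q_{\cP}\otimes Y$, and its $1$-cocycles are again described by~\eqref{eq:closed}.

(iii) In Proposition~\ref{prop:coh}, put $C_I=\Lambda_1\otimes\cdots\otimes\Lambda_n$, and use the symmetric group in place of $\ZZ/n$. Cutting becomes contraction of the letters at $a_1,\dots,a_\ell$. For $f\in\Sym^kQ$, let $\pol f\in Q^{\otimes k}$ be the sum over all orderings of its factors. Then $\pol K_\lambda(u,f)$ is obtained by contracting any one letter of $\pol f$ with $K_\lambda(u,-)$. Define the invariant cochains $\zeta$ and $\beta$ by $\langle\zeta_b\rangle_b=\pol X$ and $\langle\beta_{ab}\rangle_{ab}=\pol B$. The formulas of Step 3 hold with these definitions, so $\delta_KX$ corresponds to $\delta\zeta$ and~\eqref{eq:cocycle} to $\delta\beta=0$. Steps 1 and 4 are the same. Averaging a primitive over the symmetric group makes it a polarization.

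This proves the commutative versions of Theorems~\ref{thm:free} and~\ref{thm:main} for $A=\kk$. We conclude as in the first paragraph of the proof of Theorem~\ref{thm:simple}.
\end{proof}

\begin{remark}
In the setting of~\cite{BW,FOT}, $\V$ is freely generated by quasi-primary fields $w^a$ of weights $\Delta_a$, and $K_\lambda(w^a,w^b)=g_{ab}\lambda^{2\Delta_a-1}$, with $g_{ab}=0$ unless $\Delta_a=\Delta_b$. Suppose the $\Delta_a$ are integers and $(g_{ab})$ is invertible. Then $\V$ is non-degenerate, and $E(\V)$ is spanned by the classes of $w^az^k$ with $0\leq k\leq2\Delta_a-2$, with the linearized bracket. This is the vacuum preserving algebra. Its grading and $D$ come from the M\"obius subalgebra, and its invariant form is computed from $(g_{ab})$ by~\eqref{eq:res}. By Theorem~\ref{thm:comm}, these data determine $\V$, and $\V$ is their Drinfeld--Sokolov reduction.
\end{remark}

\end{document}
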